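\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined]{algorithm2e}
\newtheorem{assum}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pto}{\overset{p}{\to}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\allowdisplaybreaks

\title{A Randomized Leave-Out Algorithm for Large-Scale\\ Estimation of Variance Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many regressions are needed to compute the leave-out estimator of a variance component in a linear model with $n$ observations, many regressors, and unrestricted heteroskedasticity. The existing guarantee for random projections requires more than $n^{1/4}$ regressions and leaves a bias. We develop a randomized leave-out (RLO) estimator that is exactly unbiased with any number $R\ge5$ of auxiliary regressions and inflates the variance by a factor $1+O(1/R)$, uniformly in $n$. A matching lower bound holds for all adaptive algorithms that access the design through regressions. We also show how to evaluate leave-three-out standard errors from any diverging number of regressions. Estimation and asymptotically valid inference therefore cost an arbitrarily slowly growing multiple of one least squares fit.
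\end{abstract}

\section{Introduction}

The two-way fixed effects model of Abowd, Kramarz, and Margolis (1999) is the standard tool for separating the contributions of workers and firms to wage inequality. Its main outputs, such as the variance of firm effects and their covariance with worker effects, are quadratic forms in a very large coefficient vector. Plug-in estimates of these forms are biased, because each coefficient is estimated from few observations. Kline, Saggio, and S\o lvsten (2020), henceforth KSS, remove the bias under unrestricted heteroskedasticity with a leave-out estimator. Bonhomme, Manresa, and Lamadon (2026) survey the applications.

The correction is far more expensive than the regression it corrects. It depends on the leverage of every observation, and the direct way to obtain the leverages is to solve one linear system per observation or per regressor. Administrative datasets such as that of Card, Heining, and Kline (2013) have millions of regressors. Standard errors are more expensive still. The leave-three-out variance estimator of Anatolyev and S\o lvsten (2023) is a sum over triples of observations and uses the whole projection matrix.

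In practice the leverages are simulated from $R$ auxiliary regressions with random outcomes. They enter the estimator through a reciprocal, so each simulated term is biased, and the biases add up over the sample. Lemma~4 of KSS shows that their approximation matches the exact estimator when $n/R^4\to0$, up to a remaining bias. The bound on that bias is of order $\sqrt n/R$ standard errors in a balanced design. To our knowledge, it has not been known whether the number of regressions must grow like a power of $n$.

This paper shows that it need not, and finds the exact order of the trade-off between computation and precision. The RLO algorithm has two phases. The pilot phase regresses $R$ Gaussian vectors on the design. Their fitted values and residuals are independent, and this makes it possible to remove the bias of the reciprocal exactly. The online phase computes a standard error. It visits one randomly chosen observation at a time, solves a few leave-out problems for that observation exactly, and averages the results.

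We make three contributions. First, for every realization of the data, the mean of the RLO estimator over the draws equals the KSS estimator. Its variance is at most $1+O(1/R)$ times the KSS variance, in finite samples and for any quadratic form (Theorem~\ref{thm:point}). Second, the online phase is consistent for the sampling variance whenever $R$ and the number of visits diverge, however slowly (Theorem~\ref{thm:se}). This gives asymptotically exact confidence intervals under a leave-three-out condition, and conservative intervals without it. Third, the order $1/R$ is optimal. Any unbiased algorithm that accesses the design through $q$ adaptively chosen regressions inflates the variance by $1+\Omega(1/q)$ on some design (Theorem~\ref{thm:lower}).

\subsection*{Related Literature}

Two literatures are relevant. The first concerns leave-out estimation. KSS introduce the random projection approximation, and a later note refines its first-order bias correction (Kline, Saggio, and S\o lvsten, 2021). KSS obtain standard errors by sample splitting. Anatolyev and S\o lvsten (2023) introduce leave-three-out estimation, which Yap (2025) and Koles\'ar, Min, Wang, and Zhang (2026) extend to instrumental variables and clustered data. The statistic that our online phase approximates is of their type, and the identity behind its unbiasedness is theirs. What is new is that it can be evaluated without forming its terms. Nobel, LeJeune, and Cand\`es (2024) meet a similar simulation bias in approximate cross-validation and reduce it by extrapolation.

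The second is randomized linear algebra. Random probes estimate traces (Hutchinson, 1989), diagonals (Bekas, Kokiopoulou, and Saad, 2007), and leverages (Spielman and Srivastava, 2011; Drineas et al., 2012). Gaussian simulation has long been used for prediction error variances in animal breeding (Hickey et al., 2009). It is classical that a scalar factor removes the inversion bias of a Gaussian sketch; see Derezi\'nski et al.\ (2021). We apply this fact to all $n$ leverages at once, and the task is to bound the dependence among the $n$ errors relative to the sampling variance. The online phase uses length-squared sampling (Frieze, Kannan, and Vempala, 2004; Tang, 2019). Our lower bound uses random projections of unknown rank, the hard instance of Swartworth and Woodruff (2023) for rank estimation. Wimmer, Wu, and Zhang (2014) give related bounds for traces.

\medskip
Section~\ref{sec:model} describes the model and the KSS estimator. Section~\ref{sec:alg} presents the algorithm, Section~\ref{sec:theory} states the theory, and Section~\ref{sec:conc} concludes. All proofs are in the appendices.

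\section{Linear Model and the Leave-Out Estimator}\label{sec:model}

\subsection{Setup}

Consider the model
\[
y=\mu+\varepsilon,\qquad \mu=X\beta,
\]
where $X$ is a nonrandom $n\times d$ matrix of full column rank. The errors are independent with mean zero and variances $\sigma_i^2$. The parameter of interest is $\theta=\beta^\top A\beta$ for a known symmetric matrix $A\ne0$, which may be indefinite. All of these objects may change with $n$. With $S=X^\top X$, define
\[
P=XS^{-1}X^\top,\qquad M=I-P,\qquad B=XS^{-1}AS^{-1}X^\top,\qquad \hat\varepsilon=My .
\]
Note that $PB=BP=B$. We write $e_i$ for the $i$th unit vector, $\|\cdot\|$ for the Euclidean or spectral norm, and $\|\cdot\|_F$ for the Frobenius norm.

Our unit of computation is a \emph{call}, which takes $v\in\mathbb R^n$ and returns $Mv$ and $Bv$. A call consists of the regression of $v$ on $X$, a product with $A$, and a second linear solve with the same matrix $S$. We treat these solves as exact.

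\subsection{The KSS Estimator}

Suppose that every $M_{ii}$ is positive. KSS show that this is necessary for unbiased estimators of $\theta$ to exist for all $A$. Let
\[
\lambda_i=B_{ii}/M_{ii},\qquad \Lambda=\diag(\lambda_i),\qquad \hat\sigma_i^2=y_i\hat\varepsilon_i/M_{ii}.
\]
The KSS estimator is
\begin{equation}\label{eq:kss}
\hat\theta=y^\top By-\sum_i\lambda_iy_i\hat\varepsilon_i=y^\top Cy,\qquad C=B-\tfrac12(\Lambda M+M\Lambda).
\end{equation}
It is unbiased because $C$ has zero diagonal and $\mu^\top C\mu=\theta$. For any nonrandom symmetric $F$ with zero diagonal, the variance of $y^\top Fy$ is
\begin{equation}\label{eq:V}
\cV(F)=4\sum_i\sigma_i^2(F\mu)_i^2+2\sum_{i,j}F_{ij}^2\sigma_i^2\sigma_j^2 .
\end{equation}
We write $V=\cV(C)=\Var(\hat\theta)$. One call at $y$ gives everything in \eqref{eq:kss} except the $\lambda_i$.

Standard errors require residuals that leave out more than one observation. Let $J$ be a set of at most two indices with $i\notin J$, and suppose the principal submatrix of $M$ on $\{i\}\cup J$ is invertible. Let $z^{i|J}$ be the unique vector supported on $\{i\}\cup J$ for which $a^{i|J}=Mz^{i|J}$ satisfies
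\[
a^{i|J}_i=1,\qquad a^{i|J}_h=0\quad(h\in J).
\]
Then
\[
u_{i|J}=(z^{i|J})^\top\hat\varepsilon=(a^{i|J})^\top y=(a^{i|J})^\top\varepsilon
\]
is the prediction error for $y_i$ from the regression that omits $\{i\}\cup J$. We write $u_i$, $u_{i|j}$, and $u_{i|jk}$ for $J=\emptyset$, $\{j\}$, and $\{j,k\}$, so that $u_{i|jj}=u_{i|j}$. Each of these needs at most three columns of $M$.

\section{The RLO Algorithm}\label{sec:alg}

The pilot phase draws an $n\times R$ matrix $G$ of independent standard normal variables and makes one call per column. Let $U_i$, $W_i$, and $Z_i$ be the $i$th rows of $PG$, $BG$, and $MG$, viewed as vectors in $\mathbb R^R$. The RLO estimator is
\begin{equation}\label{eq:rlo}
\tilde\theta=y^\top By-\sum_i\tilde\lambda_iy_i\hat\varepsilon_i,\qquad
\tilde\lambda_i=\frac{R-2}{R}\,\frac{U_i^\top W_i}{\|Z_i\|^2}.
\end{equation}
Let $\tilde\Lambda=\diag(\tilde\lambda_i)$ and $C^+=B-\frac12(\tilde\Lambda M+M\tilde\Lambda)$, and let $\tilde C$ be $C^+$ with its diagonal set to zero. These matrices are never stored. A product with $C^+$ takes two calls, and the single call at $e_i$ gives the $i$th columns of $M$ and $\tilde C$. The pilot phase ends by drawing an $n\times3$ standard normal matrix $H$ and fixing the sampling probabilities
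\begin{equation}\label{eq:pi}
\pi_i=\frac{w_i}{\sum_hw_h},\qquad w_i=\|H^\top C^+e_i\|^2+(C^+y)_i^2 .
\end{equation}

The online phase has $T$ independent steps. A step draws $i$ from $\pi$ and sets $c=\tilde Ce_i$ and $\ell=c^\top y$. If $c=0$, it returns $\xi=0$. Otherwise it draws $j$ and $k$ independently, each equal to $h$ with probability $c_h^2/\|c\|^2$. It then sets $a=a^{j|i}$ and draws $l$ with probability $a_l^2/\|a\|^2$. None of $j,k,l$ equals $i$. With the differences
\[
D_{ij}=u_{i|j}-u_i,\qquad D_{ijk}=u_{i|jk}-u_{i|j}-u_{i|k}+u_i,
\]
the step returns
\begin{align}
\xi=\frac{y_i}{\pi_i}\Bigl[\,&4u_i\ell^2+8\|c\|^2\ell\,\frac{y_jD_{ij}}{c_j}+4\|c\|^4\frac{y_jy_kD_{ijk}}{c_jc_k}\notag\\
&-2\|c\|^2y_ju_{i|j}u_{j|i}-2\|c\|^2\|a\|^2\frac{y_jy_l(u_{i|jl}-u_{i|j})}{a_l}\Bigr].\label{eq:xi}
\end{align}
The variance estimator $\tilde V$ is the average of the $T$ values of $\xi$. For designs in which leave-three-out residuals do not exist, we use instead the average $\tilde V^\circ$ of $\xi^\circ=4y_i^2\ell^2/\pi_i$. Algorithm~\ref{alg} collects the steps.

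\begin{algorithm}[ht]
\caption{Randomized Leave-Out (RLO)}\label{alg}
\DontPrintSemicolon
\KwIn{Outcomes $y$; a routine for calls; integers $R\ge5$ and $T\ge1$}
\textbf{Pilot phase}\;
Call at $y$ to obtain $\hat\varepsilon$ and $y^\top By$\;
\For{$r=1,\dots,R$}{
Draw $g\sim N(0,I_n)$ and call at $g$\;
For every $i$, add $(Pg)_i(Bg)_i$ and $(Mg)_i^2$ to two running sums\;}
Compute $\tilde\lambda$ and $\tilde\theta$ from \eqref{eq:rlo}, and $\pi$ from \eqref{eq:pi}\;
\textbf{Online phase}\;
Set $\tilde V\leftarrow0$\;
\For{$t=1,\dots,T$}{
Draw $i,j,k,l$ in turn, calling at $e_i,e_j,e_k,e_l$\;
Compute $\xi$ from \eqref{eq:xi} and set $\tilde V\leftarrow\frac{t-1}{t}\tilde V+\frac1t\xi$\;}
\Return $(\tilde\theta,\tilde V)$\;
\end{algorithm}

Two features of the construction matter. First, the draws must be Gaussian. This makes the numerator and denominator of $\tilde\lambda_i$ independent, and it gives the denominator a law that is known up to scale. Second, the leave-three-out sum cannot be sampled directly, because its terms largely cancel. In \eqref{eq:xi} the leading sums over $j$, $k$, and $l$ are computed exactly, and sampling is used for the corrections. The squared sizes of these corrections have a bounded sum (Lemma~\ref{lem:weights}).

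\subsection*{Implementation Details}

The point estimate takes $R+1$ calls and the standard error takes at most $4T+7$ more. Outside the calls, the algorithm uses $O(n(R+T))$ operations and $O(n)$ memory. In the two-way fixed effects model, $S$ is a grounded graph Laplacian up to signs, and the usual matrices $A$ are sparse plus low rank. A call can then be carried out to high precision in time nearly linear in $n$ (Spielman and Teng, 2014). Choices such as $R=T=5+\lceil\log n\rceil$ satisfy all the conditions below.

\section{Statistical Theory}\label{sec:theory}

Section~\ref{sec:upper} establishes the properties of $\tilde\theta$ and $\tilde V$. Section~\ref{sec:lower} shows that no algorithm based on calls has a better order of approximation.

\subsection{Properties of the RLO Estimator}\label{sec:upper}

We list the conditions first and then comment on them. The constants $K_0$ and $m>0$ do not depend on $n$.

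\begin{assum}[Errors and signal]\label{a:err}
For all $i$, $\sigma_i^{-2}+E\varepsilon_i^8+|\mu_i|\le K_0$.
\end{assum}

\begin{assum}[Leave-one-out]\label{a:loo}
For all $i$, $M_{ii}\ge m$.
\end{assum}

\begin{assum}[Leave-three-out]\label{a:l3o}
Every principal submatrix of $M$ of order at most three has smallest eigenvalue at least $m$.
\end{assum}

\begin{assum}[No dominant direction]\label{a:clt}
As $n\to\infty$,
\[
\|B\|^2/\|B\|_F^2\to0\qquad\text{and}\qquad V^{-1}\max_i\bigl\{(B\mu)_i^2+(M\Lambda\mu)_i^2\bigr\}\to0 .
\]
\end{assum}

Assumptions~\ref{a:err} and~\ref{a:loo} are the basic conditions of KSS, with eight moments in place of four. The additional moments are used only for the standard error. Assumption~\ref{a:l3o} implies Assumption~\ref{a:loo}. It is the condition of Anatolyev and S\o lvsten (2023) that principal minors of order three be bounded away from zero. It fails, for example, if some fixed effect has at most three observations. Assumption~\ref{a:clt} is the condition under which KSS prove asymptotic normality. By their Theorem~2, Assumptions~\ref{a:err}, \ref{a:loo}, and~\ref{a:clt} imply
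\begin{equation}\label{eq:clt}
V^{-1/2}(\hat\theta-\theta)\overset{d}{\to}N(0,1).
\end{equation}
All four assumptions allow $d$ to be proportional to $n$.

The first result holds in finite samples.

\begin{theorem}[Unbiasedness and variance inflation]\label{thm:point}
Suppose $\min_iM_{ii}>0$ and $R\ge5$, and let $\omega_i=(B^2)_{ii}+B_{ii}^2/M_{ii}$.
\begin{enumerate}
\item[(i)] For every $y$,
\[
E[\tilde\theta\mid y]=\hat\theta,\qquad \Var(\tilde\theta\mid y)\le\frac{2}{R-4}\sum_i\omega_i\hat\sigma_i^4 .
\]
\item[(ii)] Under Assumptions~\ref{a:err} and~\ref{a:loo}, $E\tilde\theta=\theta$ and
\[
\Var(\tilde\theta)-V=E(\tilde\theta-\hat\theta)^2\le\frac{2\kappa}{R-4}\,V,\qquad \kappa=\frac{\max_iE\hat\sigma_i^4}{\min_i\sigma_i^4},
\]
where $\kappa$ is bounded by a constant that depends only on $K_0$ and $m$.
\end{enumerate}
\end{theorem}

All $n$ weights $\tilde\lambda_i$ come from the same $R$ regressions, so their errors are dependent. Part (i) shows that they nevertheless add up as if they were uncorrelated, with variances bounded through the $\omega_i$. Part (ii) gives $\tilde\theta-\hat\theta=o_p(\sqrt V)$ whenever $R\to\infty$.

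The next theorem concerns the online phase.

\begin{theorem}[Variance estimation]\label{thm:se}
Let Assumptions~\ref{a:err}, \ref{a:loo}, and~\ref{a:clt} hold, and let $R\to\infty$ and $T\to\infty$ at arbitrary rates as $n\to\infty$.
\begin{enumerate}
\item[(i)] If Assumption~\ref{a:l3o} also holds, then $\tilde V/V\pto1$.
\item[(ii)] Without Assumption~\ref{a:l3o}, there is a constant $K$ such that $\Pr(1-\epsilon\le\tilde V^\circ/V\le K)\to1$ for every $\epsilon>0$.
\end{enumerate}
\end{theorem}

Together with \eqref{eq:clt}, the two theorems justify the usual intervals.

\begin{corollary}[Confidence intervals]\label{cor}
Under the conditions of Theorem~\ref{thm:se}(i), $(\tilde\theta-\theta)/\sqrt{\tilde V}\overset{d}{\to}N(0,1)$. Under those of Theorem~\ref{thm:se}(ii), the normal interval based on $\tilde V^\circ$ has asymptotic coverage at least its nominal level and length $O_p(\sqrt V)$.
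\end{corollary}

\subsection{A Lower Bound on the Number of Calls}\label{sec:lower}

A \emph{$q$-call algorithm} receives $n$, $d$, $A$, and $y$, makes at most $q$ calls, and returns a number $\check\theta$. It may randomize, choose each call in light of earlier answers, and perform unlimited computation. It has no other access to $X$. We call it unbiased if $E\check\theta=\theta$ for every design with $\min_iM_{ii}>0$, every $\beta$, and all independent centered normal errors with positive variances. The RLO estimator is an unbiased $(R+1)$-call algorithm.

\begin{theorem}[Optimality]\label{thm:lower}
There are absolute constants $c_0>0$ and $n_0$ with the following property. Let $n\ge n_0$ be divisible by four, let $1\le q\le c_0n$, and take $d=n/2$, $A=I$, and $\beta=0$. Let the errors be normal, with variance $1$ for $i\le n/2$ and variance $2$ for $i>n/2$. For every $q$-call algorithm there is a design with $X^\top X=I$ that satisfies Assumption~\ref{a:l3o} with $m=1/4$ and on which:
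\begin{enumerate}
\item[(i)] $\Pr\bigl\{(\check\theta-\hat\theta)^2\ge c_0V/q\bigr\}\ge1/8$.
\item[(ii)] If the algorithm is unbiased, then $\Var(\check\theta)\ge(1+c_0/q)V$.
\end{enumerate}
\end{theorem}

These designs also satisfy Assumptions~\ref{a:err} and~\ref{a:clt}. Theorems~\ref{thm:point} and~\ref{thm:lower} therefore show that the worst-case relative cost of using $q\ge6$ calls is of exact order $1/q$, up to $q$ proportional to $n$. A diverging number of calls is necessary and sufficient for first-order equivalence with the KSS estimator, while exact computation needs $\Omega(n)$ calls. The lower bound concerns access through calls. It does not rule out shortcuts for special designs whose leverages can be read from $X$.

\section{Conclusion}\label{sec:conc}

The cost of leave-out estimation, measured in regressions, need not grow polynomially with the sample size. A fixed number of Gaussian draws gives an exactly unbiased estimator, and its excess variance has the smallest possible order. Any diverging number of regressions gives the precision of the exact estimator together with valid confidence intervals.

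Our results concern orders of magnitude. We have not optimized the constants or run timing comparisons. Two extensions are left open. One is clustered errors, where an inverse Wishart mean would replace the inverse chi-square mean. The other is a standard error that is less conservative than $\tilde V^\circ$ when the leave-three-out condition fails for only part of the sample.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abowd, J., F. Kramarz, and D. Margolis (1999). High wage workers and high wage firms. \emph{Econometrica} 67.

Anatolyev, S., and M. S\o lvsten (2023). Testing many restrictions under heteroskedasticity. \emph{Journal of Econometrics} 236.

Bekas, C., E. Kokiopoulou, and Y. Saad (2007). An estimator for the diagonal of a matrix. \emph{Applied Numerical Mathematics} 57.

Bonhomme, S., E. Manresa, and T. Lamadon (2026). A users' guide to uncovering worker and firm effects: The ABC of AKM. arXiv:2603.17034.

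Card, D., J. Heining, and P. Kline (2013). Workplace heterogeneity and the rise of West German wage inequality. \emph{Quarterly Journal of Economics} 128.

Derezi\'nski, M., Z. Liao, E. Dobriban, and M. Mahoney (2021). Sparse sketches with small inversion bias. \emph{COLT}.

Drineas, P., M. Magdon-Ismail, M. Mahoney, and D. Woodruff (2012). Fast approximation of matrix coherence and statistical leverage. \emph{Journal of Machine Learning Research} 13.

Frieze, A., R. Kannan, and S. Vempala (2004). Fast Monte-Carlo algorithms for finding low-rank approximations. \emph{Journal of the ACM} 51.

Hickey, J., R. Veerkamp, M. Calus, H. Mulder, and R. Thompson (2009). Estimation of prediction error variances via Monte Carlo sampling methods using different formulations of the prediction error variance. \emph{Genetics Selection Evolution} 41.

Hutchinson, M. (1989). A stochastic estimator of the trace of the influence matrix for Laplacian smoothing splines. \emph{Communications in Statistics: Simulation and Computation} 18.

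Kline, P., R. Saggio, and M. S\o lvsten (2020). Leave-out estimation of variance components. \emph{Econometrica} 88. Numbering follows arXiv:1806.01494.

Kline, P., R. Saggio, and M. S\o lvsten (2021). Improved stochastic approximation of regression leverages for bias correction of variance components. Technical note.

Koles\'ar, M., P. Min, W. Wang, and Y. Zhang (2026). Cluster-robust inference for quadratic forms. arXiv:2602.13537.

Lu, Z., M. H. Seo, Y. Shin, and Q. Zhang (2026). A stochastic nested fixed point algorithm for large-scale BLP estimation. arXiv:2609.23998.

Nobel, P., D. LeJeune, and E. Cand\`es (2024). RandALO: Out-of-sample risk estimation in no time flat. arXiv:2409.09781.

Spielman, D., and N. Srivastava (2011). Graph sparsification by effective resistances. \emph{SIAM Journal on Computing} 40.

Spielman, D., and S.-H. Teng (2014). Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems. \emph{SIAM Journal on Matrix Analysis and Applications} 35.

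Swartworth, W., and D. Woodruff (2023). Optimal eigenvalue approximation via sketching. arXiv:2304.09281.

Tang, E. (2019). A quantum-inspired classical algorithm for recommendation systems. \emph{STOC}.

Wimmer, K., Y. Wu, and P. Zhang (2014). Optimal query complexity for estimating the trace of a matrix. arXiv:1405.7112.

Yap, L. (2025). Inference with many weak instruments and heterogeneity. Working paper.
\par}

\appendix

\section{Notation and Preliminary Lemmas}

Lemmas~\ref{lem:cov} and~\ref{lem:pert} analyze the pilot phase. Lemmas~\ref{lem:weights}--\ref{lem:step} analyze the online phase. Throughout, $K$ denotes a constant that depends only on $K_0$ and $m$ and may differ between occurrences. We use repeatedly that $\sum_jM_{ij}^2=M_{ii}\le1$. For a symmetric matrix $F$, define
\[
\nu_i(F)=\|Fe_i\|^2+(F\mu)_i^2,\qquad \cN(F)=\sum_i\nu_i(F),\qquad \eta(F)=\frac{\|F\|^2+\max_i(F\mu)_i^2}{\cN(F)},
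\]
with $\eta(0)=0$. Then $\nu_i(F)\le\eta(F)\cN(F)$. The function $\cN^{1/2}$ is a norm. Under Assumption~\ref{a:err}, $\cV^{1/2}$ is a norm on symmetric matrices with zero diagonal, and $K^{-1}\cN\le\cV\le K\cN$ there. The Marcinkiewicz--Zygmund and H\"older inequalities give, for constants $\alpha_f$ and vectors $v_f$,
\begin{equation}\label{eq:mom}
E\prod_{f=1}^4(\alpha_f+v_f^\top\varepsilon)^2\le K\prod_{f=1}^4(\alpha_f^2+\|v_f\|^2).
\end{equation}

The first lemma gives the joint moments of the simulated weights.

\begin{lemma}[Simulated weights]\label{lem:cov}
If $\min_iM_{ii}>0$ and $R\ge5$, then $E\tilde\lambda_i=\lambda_i$ and, for every $v\in\mathbb R^n$,
\[
\Var\Bigl(\sum_iv_iM_{ii}\tilde\lambda_i\Bigr)\le\gamma\sum_i\omega_iv_i^2,\qquad\gamma=\frac2{R-4}.
\]
\end{lemma}

\begin{proof}
Write $M_{ii}\tilde\lambda_i=b_ir_i$ with $b_i=U_i^\top W_i/R$ and $r_i=(R-2)M_{ii}/\|Z_i\|^2$. Since $BG=BPG$, the vector $b$ is a function of $PG$. The vector $r$ is a function of $MG$. Hence $b$ and $r$ are independent. By Isserlis' formula,
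\[
Eb_i=B_{ii},\qquad \Cov(b_i,b_j)=\{P_{ij}(B^2)_{ij}+B_{ij}^2\}/R .
\]
Since $\|Z_i\|^2/M_{ii}\sim\chi^2_R$, we have $Er_i=1$ and $\Var(r_i)=\gamma$. This proves unbiasedness, and
\begin{equation}\label{eq:cov}
\Cov(b_ir_i,b_jr_j)=B_{ii}B_{jj}\Cov(r_i,r_j)+\frac{P_{ij}(B^2)_{ij}+B_{ij}^2}{R}\,E[r_ir_j].
\end{equation}

The standard normal vectors $Z_i/\sqrt{M_{ii}}$ and $Z_j/\sqrt{M_{jj}}$ have cross-covariance $\rho_{ij}I_R$, where $\rho_{ij}=M_{ij}/\sqrt{M_{ii}M_{jj}}$. Let $\phi_s$ be the Hermite component of degree $s$ of the square-integrable function $z\mapsto(R-2)/\|z\|^2$. Mehler's formula gives $\Cov(r_i,r_j)=\sum_{s\ge1}\rho_{ij}^sE\phi_s^2$. The function is even, so the odd components vanish and $0\le\Cov(r_i,r_j)\le\gamma\rho_{ij}^2$. The first term of \eqref{eq:cov} therefore contributes at most
\[
\gamma\sum_{i,j}|v_i\lambda_i||v_j\lambda_j|M_{ij}^2\le\gamma\sum_iv_i^2\lambda_i^2M_{ii}=\gamma\sum_iv_i^2B_{ii}^2/M_{ii}.
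\]

For the second term, let $\Xi=\diag(v_ir_i)$. Since $\Xi P\Xi\preceq\Xi^2$ and $B^2\succeq0$,
\[
\sum_{i,j}\Xi_{ii}\Xi_{jj}P_{ij}(B^2)_{ij}=\tr(\Xi P\Xi B^2)\le\sum_i\Xi_{ii}^2(B^2)_{ii}.
\]
The same bound holds for $\sum_{i,j}\Xi_{ii}\Xi_{jj}B_{ij}^2$, because $2\Xi_{ii}\Xi_{jj}\le\Xi_{ii}^2+\Xi_{jj}^2$. Taking expectations, the second term contributes at most $2(1+\gamma)R^{-1}\sum_iv_i^2(B^2)_{ii}$. Finally, $2(1+\gamma)/R\le\gamma$.
\end{proof}

The second lemma relates these errors to the sampling variance.

\begin{lemma}[Perturbation of $C$]\label{lem:pert}
We have $\sum_i\omega_i\le2\|C\|_F^2$ and $\|B\|_F\le\|C\|_F$. Under Assumptions~\ref{a:err} and~\ref{a:loo},
\[
E\,\cN(C^+-C)+E\,\cN(\tilde C-C)\le KV/(R-4).
\]
\end{lemma}

\begin{proof}
The blocks of $C$ are $PCP=B$, $PCM=-\frac12P\Lambda M$, its transpose, and $MCM=-M\Lambda M$. Hence
\[
\|C\|_F^2=\|B\|_F^2+\tfrac12\|P\Lambda M\|_F^2+\|M\Lambda M\|_F^2\ge\|B\|_F^2+\tfrac12\|\Lambda M\|_F^2 .
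\]
Since $\|\Lambda M\|_F^2=\sum_iB_{ii}^2/M_{ii}$, the first two claims follow.

Let $\Phi=\tilde\Lambda-\Lambda$. Then $C^+-C=-\frac12(\Phi M+M\Phi)$ and $(C^+-C)\mu=-\frac12M\Phi\mu$. The diagonal entries of $C^+$ are $-\Phi_{ii}M_{ii}$. As the $\mu_i$ are bounded, both $\cN(C^+-C)$ and $\cN(\tilde C-C)$ are at most $K\sum_i\Phi_{ii}^2$. Lemma~\ref{lem:cov} with $v=e_i$ gives $E\Phi_{ii}^2\le\gamma\omega_i/m^2$, and $\sum_i\omega_i\le KV$.
\end{proof}

The third lemma shows that omitting further observations changes a residual by square-summable amounts. Write $z^i=z^{i|\emptyset}$ and, for $j,k,l\ne i$,
\[
\delta_{ij}=\|z^{i|j}-z^i\|,\quad \delta_{ijk}=\|z^{i|jk}-z^{i|j}-z^{i|k}+z^i\|,\quad \varphi_{ijl}=\|z^{i|jl}-z^{i|j}\|.
\]

\begin{lemma}[Leave-out weights]\label{lem:weights}
Under Assumption~\ref{a:l3o}, $1\le\|a^{i|J}\|\le\|z^{i|J}\|\le1/m$. Moreover, $\sum_j\delta_{ij}^2$, $\sum_{j,k}\delta_{ijk}^2$, and $\sum_l\varphi_{ijl}^2$ are at most $K$.
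\end{lemma}

\begin{proof}
If $z$ is supported on a set $\mathcal I$ of at most three indices, Assumption~\ref{a:l3o} gives
\begin{equation}\label{eq:inv}
\|z\|^2\le m^{-2}\sum_{h\in\mathcal I}(Mz)_h^2 .
\end{equation}
This and $a^{i|J}_i=1$ prove the first claim.

For $z=z^{i|j}-z^i$, we have $(Mz)_i=0$ and $(Mz)_j=-M_{ij}/M_{ii}$. Thus $\delta_{ij}\le|M_{ij}|/m^2$ and $\sum_j\delta_{ij}^2\le m^{-4}$.

For $z=z^{i|jl}-z^{i|j}$ with $l\ne j$, we have $(Mz)_i=(Mz)_j=0$ and $(Mz)_l=-a^{i|j}_l$. Also $\varphi_{ijj}=0$. Thus $\sum_l\varphi_{ijl}^2\le m^{-4}$.

For the second difference $z$ with $j\ne k$, we have $(Mz)_i=0$ and $(Mz)_j=-[M(z^{i|k}-z^i)]_j$. Hence $(Mz)_j^2\le(M_{ji}^2+M_{jk}^2)\delta_{ik}^2$, and symmetrically for $(Mz)_k^2$. Summing \eqref{eq:inv} gives $\sum_{j\ne k}\delta_{ijk}^2\le4m^{-2}\sum_k\delta_{ik}^2$. Finally, $\delta_{ijj}=\delta_{ij}$.
\end{proof}

The fourth lemma bounds the variance of a sum of quartic terms.

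\begin{lemma}[Quartic sums]\label{lem:quartic}
Let Assumption~\ref{a:err} hold. For $s$ in a finite set, let $\Pi_s=\prod_{f=1}^4(\alpha_{sf}+v_{sf}^\top\varepsilon)$ with $|\alpha_{sf}|+\|v_{sf}\|\le K$. Let $g_s$ be real numbers, and let $t_s>0$ satisfy $\sum_st_s\le1$. Then
\[
\Var\Bigl(\sum_sg_s\Pi_s\Bigr)\le K\sqrt\varrho\,\sum_s\frac{g_s^2}{t_s},\qquad\varrho=\max_f\Bigl\|\sum_st_sv_{sf}v_{sf}^\top\Bigr\|.
\]
\end{lemma}

\begin{proof}
By the moment--cumulant formula, $\Cov(\Pi_s,\Pi_{s'})$ is a sum of products of joint cumulants. The sum runs over those partitions of the eight factors in which some block contains a factor of $\Pi_s$ and a factor of $\Pi_{s'}$. The cumulant of a block of size $b\ge2$ with vectors $v_1,\dots,v_b$ is $\sum_h\operatorname{cum}_b(\varepsilon_h)v_{1h}\cdots v_{bh}$. The cumulant of every block is therefore bounded by $K$.

Consider a block that contains a vector $v$ from $\Pi_s$ and a vector $v'$ from $\Pi_{s'}$. If $b=2$, its cumulant is $v^\top\Sigma v'$ with $\Sigma=\diag(\sigma_h^2)$. If $b\ge3$, the Cauchy--Schwarz inequality against a third vector bounds it by $K(\sum_hv_h^2v_h'^2)^{1/2}$. Hence $|\Cov(\Pi_s,\Pi_{s'})|\le K\Gamma_{ss'}$, where
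\[
\Gamma_{ss'}^2=\sum_{f,f'}\Bigl\{(v_{sf}^\top\Sigma v_{s'f'})^2+\sum_hv_{sf,h}^2v_{s'f',h}^2\Bigr\}.
\]
For any $v'$, the definition of $\varrho$ gives $\sum_st_s(v_{sf}^\top\Sigma v')^2\le\varrho\|\Sigma v'\|^2$ and $\sum_st_sv_{sf,h}^2\le\varrho$. Thus $\sum_{s,s'}t_st_{s'}\Gamma_{ss'}^2\le K\varrho$. The result follows from
\[
\sum_{s,s'}|g_sg_{s'}|\Gamma_{ss'}\le\Bigl(\sum_s\frac{g_s^2}{t_s}\Bigr)\Bigl(\sum_{s,s'}t_st_{s'}\Gamma_{ss'}^2\Bigr)^{1/2}.\qedhere
\]
\end{proof}

The fifth lemma treats the statistics that the online phase approximates. For symmetric $F$ with zero diagonal, let $\ell_i=(Fy)_i$ and
\begin{align*}
L(F)&=4\sum_i\sum_{j,k\ne i}F_{ij}F_{ik}\,y_iy_jy_ku_{i|jk}-2\sum_i\sum_{j,l\ne i}F_{ij}^2a^{j|i}_l\,y_iy_jy_lu_{i|jl},\\
L^\circ(F)&=4\sum_iy_i^2\ell_i^2 .
\end{align*}
Substituting $u_{i|jk}=u_i+D_{ij}+D_{ik}+D_{ijk}$ and $\sum_la^{j|i}_ly_l=u_{j|i}$ gives
\begin{align}
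L(F)=\sum_iy_i\Bigl[\,&4u_i\ell_i^2+8\ell_i\sum_jF_{ij}y_jD_{ij}+4\sum_{j,k}F_{ij}F_{ik}y_jy_kD_{ijk}\notag\\
&-2\sum_jF_{ij}^2y_ju_{i|j}u_{j|i}-2\sum_{j,l}F_{ij}^2a^{j|i}_ly_jy_l(u_{i|jl}-u_{i|j})\Bigr].\label{eq:L}
\end{align}

\begin{lemma}[Full sums]\label{lem:full}
Let $F$ be nonrandom and symmetric with zero diagonal, and let Assumption~\ref{a:err} hold.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{a:l3o}, $EL(F)=\cV(F)$ and $\Var L(F)\le K\cN(F)^2\sqrt{\eta(F)}$.
\item[(ii)] $\cV(F)\le EL^\circ(F)\le K\cV(F)$ and $\Var L^\circ(F)\le K\cN(F)^2\sqrt{\eta(F)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (i).} The residual $u_{i|jk}$ equals $\varepsilon_i$ plus a linear combination of errors outside $\{i,j,k\}$. Hence $E[y_iy_jy_ku_{i|jk}]=\sigma_i^2E[y_jy_k]$, including when $j=k$. Since $E[y_ju_{j|i}]=\sigma_j^2$,
\[
EL(F)=4\sum_i\sigma_i^2E\ell_i^2-2\sum_{i,j}F_{ij}^2\sigma_i^2\sigma_j^2=\cV(F).
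\]

For the variance, drop the argument $F$ from $\nu_i$, $\cN$, and $\eta$, and write $a=a^{j|i}$. We apply Lemma~\ref{lem:quartic} to each of the five sums in \eqref{eq:L}, with the choices below. Terms with $g_s=0$ are omitted.
\begin{center}\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\toprule
$s$ & $g_s$ & $\cN t_s$ & Factors of $\Pi_s$\\
\midrule
$i$ & $\nu_i$ & $\nu_i$ & $y_i,\ u_i,\ \ell_i/\sqrt{\nu_i},\ \ell_i/\sqrt{\nu_i}$\\
$(i,j)$ & $\sqrt{\nu_i}F_{ij}\delta_{ij}$ & $F_{ij}^2$ & $y_i,\ y_j,\ \ell_i/\sqrt{\nu_i},\ D_{ij}/\delta_{ij}$\\
$(i,j,k)$ & $F_{ij}F_{ik}\delta_{ijk}$ & $F_{ij}^2F_{ik}^2/\|Fe_i\|^2$ & $y_i,\ y_j,\ y_k,\ D_{ijk}/\delta_{ijk}$\\
$(i,j)$ & $F_{ij}^2$ & $F_{ij}^2$ & $y_i,\ y_j,\ u_{i|j},\ u_{j|i}$\\
$(i,j,l)$ & $F_{ij}^2a_l\varphi_{ijl}$ & $F_{ij}^2a_l^2/\|a\|^2$ & $y_i,\ y_j,\ y_l,\ (u_{i|jl}-u_{i|j})/\varphi_{ijl}$\\
\bottomrule
\end{tabular}
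\end{center}
In each row $\sum_st_s\le1$. By Lemma~\ref{lem:weights}, the factors have bounded coefficients and $\sum_sg_s^2/t_s\le K\cN^2$. It remains to show that $\varrho\le K\eta$.

Fix an index $h$. By symmetry of $F$, the total weight $t_s$ on each of the events $i=h$, $j=h$, and $k=h$ is at most $\nu_h/\cN\le\eta$. Since $\|a\|\ge1$ and $a_h^2\le(M_{hi}^2+M_{hj}^2)/m^2$, the total weight on $l=h$ is at most $2\eta/m^2$.

Every factor other than $\ell_i/\sqrt{\nu_i}$ has a coefficient vector $v$ of the form $z$ or $Mz$, with $\|z\|\le K$ and $z$ supported on the indices in $s$. For a unit vector $x$, this gives
\[
(v^\top x)^2\le K\sum_{h\in s}\{x_h^2+(Mx)_h^2\},
\]
and the $t$-weighted sum of the right side is at most $K\eta$. The remaining factor has $v=Fe_i/\sqrt{\nu_i}$, for which $\sum_st_svv^\top\preceq F^2/\cN\preceq\eta I$.

\emph{Part (ii).} Because $F_{ii}=0$, $y_i$ and $\ell_i$ are independent, so $EL^\circ(F)=4\sum_i(\mu_i^2+\sigma_i^2)E\ell_i^2$. Comparing with \eqref{eq:V} gives the bounds on the mean. The variance bound is the first row of the table with $y_i$ in place of $u_i$, which does not use Assumption~\ref{a:l3o}.
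\end{proof}

The last lemma controls the noise of one online step. Let $\mathcal F=\sigma(y,G,H)$ and $\bar w=\sum_iw_i$.

\begin{lemma}[One online step]\label{lem:step}
Under Assumptions~\ref{a:err} and~\ref{a:l3o}, $E[\xi\mid\mathcal F]=L(\tilde C)$ and $E[\xi^2\mid\mathcal F]\le\bar w\,\Psi$ for a nonnegative variable $\Psi$, where
\[
E[\bar w\mid G]\le K\cN(C^+),\qquad E[\Psi\mid G]\le K\cN(\tilde C).
\]
The same holds for $\xi^\circ$ and $L^\circ(\tilde C)$ under Assumptions~\ref{a:err} and~\ref{a:loo}.
\end{lemma}

\begin{proof}
Let $n_i=\|C^+e_i\|^2$ and $\tilde n_i=\|\tilde Ce_i\|^2\le n_i$. Indices with $\tilde n_i=0$ contribute nothing and are omitted from the sums over $i$ below. For the others, $w_i=n_i\chi_i+(C^+y)_i^2>0$ almost surely, where $\chi_i\sim\chi^2_3$ given $(y,G)$. Multiplying \eqref{eq:xi} by the sampling probabilities and summing gives \eqref{eq:L} with $F=\tilde C$. The bound on $E[\bar w\mid G]$ is immediate from \eqref{eq:pi}.

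Squaring the five terms of \eqref{eq:xi} separately gives $E[\xi^2\mid\mathcal F]\le\bar w\Psi$ with
\begin{align*}
\Psi=K\sum_i\frac{y_i^2}{w_i}\Bigl[\,&u_i^2\ell_i^4+\tilde n_i\ell_i^2\sum_jy_j^2D_{ij}^2+\tilde n_i^2\sum_{j,k}y_j^2y_k^2D_{ijk}^2\\
&+\tilde n_i\sum_j\tilde C_{ij}^2y_j^2\Bigl\{u_{i|j}^2u_{j|i}^2+\|a^{j|i}\|^2\sum_ly_l^2(u_{i|jl}-u_{i|j})^2\Bigr\}\Bigr].
\end{align*}
Since $\ell_i=(C^+y)_i-C^+_{ii}y_i$ and $(C^+_{ii})^2\le n_i$,
\[
\ell_i^2/w_i\le2+2y_i^2/\chi_i,\qquad \tilde n_i/w_i\le1/\chi_i .
\]
Use the first inequality in the first term and the second inequality in the other terms. Integrate out $H$ using $E[1/\chi_i\mid y,G]=1$. Each remaining summand is a product of at most four squared affine forms in $\varepsilon$. By \eqref{eq:mom} and Lemma~\ref{lem:weights}, the contribution of index $i$ has conditional mean at most $K\nu_i(\tilde C)$ given $G$. For $\xi^\circ$ only the first term appears, with $y_i$ in place of $u_i$.
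\end{proof}

\section{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
We have $\tilde\theta-\hat\theta=-\sum_i\hat\sigma_i^2M_{ii}(\tilde\lambda_i-\lambda_i)$, and $G$ is independent of $y$. Part (i) is Lemma~\ref{lem:cov} with $v_i=\hat\sigma_i^2$. For part (ii), the law of total variance and Lemma~\ref{lem:pert} give
\[
\Var(\tilde\theta)-V=E(\tilde\theta-\hat\theta)^2\le\frac{2}{R-4}\,\max_iE\hat\sigma_i^4\cdot2\|C\|_F^2 .
\]
By \eqref{eq:V}, $V\ge2\|C\|_F^2\min_i\sigma_i^4$. Finally, $\hat\sigma_i^2=y_iu_i$, and the coefficient vector of $u_i$ has squared norm $1/M_{ii}\le1/m$. Hence $\kappa\le K$ by \eqref{eq:mom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:se}]
We condition on the block of draws and bound the resulting displacement of the target separately, as Lu, Seo, Shin, and Zhang (2026) do for an online estimator with shared draws. Write
\[
\tilde V-V=\{\cV(\tilde C)-V\}+\{L(\tilde C)-\cV(\tilde C)\}+\{\tilde V-L(\tilde C)\}.
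\]

For the first term, Lemma~\ref{lem:pert} and $R\to\infty$ show that $\cN(\tilde C-C)$ and $\cN(C^+-C)$ are $o_p(V)$. The triangle inequality gives $\cV(\tilde C)/V\pto1$ and $\cN(\tilde C)+\cN(C^+)=O_p(V)$.

For the second term, note that $\|\Lambda\|\le\|B\|/m$, so $\|C\|\le K\|B\|$. Also $\|B\|_F^2\le KV$ by Lemma~\ref{lem:pert}, and $C\mu=B\mu-\frac12M\Lambda\mu$. Assumption~\ref{a:clt} therefore gives $\|C\|^2+\max_i(C\mu)_i^2=o(V)$. Both $\|\tilde C-C\|^2$ and $\max_i((\tilde C-C)\mu)_i^2$ are at most $\cN(\tilde C-C)=o_p(V)$, while $\cN(\tilde C)\ge\cV(\tilde C)/K$. Hence $\eta(\tilde C)\pto0$. The matrix $\tilde C$ is a function of $G$, which is independent of $y$. Lemma~\ref{lem:full}(i) and Chebyshev's inequality, both applied given $G$, show that the second term is $o_p(V)$.

For the third term, the $T$ steps are independent and identically distributed given $\mathcal F$. By Lemma~\ref{lem:step} and Markov's inequality,
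\[
E\bigl[\{\tilde V-L(\tilde C)\}^2\mid\mathcal F\bigr]\le\bar w\Psi/T=O_p(V^2/T).
\]
This term is also $o_p(V)$, which proves (i).

For (ii), the same argument with Lemma~\ref{lem:full}(ii) gives $\tilde V^\circ=E[L^\circ(\tilde C)\mid G]+o_p(V)$. The conditional mean lies between $\cV(\tilde C)$ and $K\cV(\tilde C)$, and $\cV(\tilde C)/V\pto1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Theorem~\ref{thm:point}(ii) and \eqref{eq:clt} give $V^{-1/2}(\tilde\theta-\theta)\overset{d}{\to}N(0,1)$. Both claims then follow from Theorem~\ref{thm:se}, which also shows that the variance estimators are positive with probability tending to one.
\end{proof}

\section{The Lower Bound: Auxiliary Results and Proofs}

In this appendix all constants are absolute. Let $p=n/2$ and
\[
\Delta=\Bigl\lfloor\sqrt{p/\{64(q+1)\}}\Bigr\rfloor .
\]
By taking $c_0$ small and $n_0$ large, we may assume that $q+1\le p/8$, that $\Delta\le p/8$, and that $\Delta$ exceeds any given constant. In particular, $\Delta^2\ge n/(Kq)$.

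Draw a uniform sign $\tau$, and set $r_1=p/2+\tau\Delta$ and $r_2=p/2-\tau\Delta$. Given $\tau$, let $M_1$ and $M_2$ be independent, uniformly distributed orthogonal projections on $\mathbb R^p$ of ranks $r_1$ and $r_2$. Let $M=\diag(M_1,M_2)$, and let the columns of $X$ be an orthonormal basis of its null space. Then $d=n/2$, $B=P$, and $\theta=\|\mu\|^2$. Since $\beta=0$, the vector $y$ is independent of $(\tau,M)$. Let $y^{(1)}$ and $y^{(2)}$ be its two halves, and define
\[
Q_b=\|M_by^{(b)}\|^2,\qquad \theta^\ast=\|y\|^2-\frac{p}{r_1}Q_1-\frac p{r_2}Q_2 .
\]
The first lemma shows that $\theta^\ast$ is close to $\hat\theta$. The second shows that few calls cannot reveal $\tau$.

\begin{lemma}[Typical designs]\label{lem:typical}
There is a constant $K_1$ such that, for large $n$, with probability at least $29/30$ the design satisfies Assumption~\ref{a:l3o} with $m=1/4$ and $E[(\hat\theta-\theta^\ast)^2\mid M]\le K_1$.
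\end{lemma}

\begin{proof}
For a fixed unit vector $v$, $v^\top M_bv$ has the Beta$(r_b/2,(p-r_b)/2)$ law. By chi-square tail bounds, it lies within $1/100$ of $r_b/p\ge3/8$ except with probability exponentially small in $p$. Apply this to all vectors $e_i$ and $(e_i+e_j)/\sqrt2$. With probability tending to one, all diagonal entries of $M$ are at least $3/8-1/100$ and all other entries are at most $2/100$ in absolute value. Gershgorin's theorem then gives Assumption~\ref{a:l3o} with $m=1/4$.

Since $B=P$, we have $\hat\theta=\|y\|^2-\sum_iy_i\hat\varepsilon_i/M_{ii}$. Therefore
\[
\theta^\ast-\hat\theta=\sum_{b=1}^2y^{(b)\top}\Phi_bM_by^{(b)},\qquad\Phi_b=\diag\bigl(1/(M_b)_{ii}-p/r_b\bigr).
\]
Given $M$, the two summands are independent. Each has mean zero, because $\tr(\Phi_bM_b)=0$. Each has variance at most
\[
8\|\Phi_bM_b\|_F^2=8\Bigl(\sum_i\frac1{(M_b)_{ii}}-\frac{p^2}{r_b}\Bigr).
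\]
Given $\tau$, the Beta law gives $E[1/(M_b)_{ii}]=(p-2)/(r_b-2)$. The last display thus has mean $16p(p-r_b)/\{r_b(r_b-2)\}\le K$. Markov's inequality completes the proof.
\end{proof}

\begin{lemma}[Information in adaptive calls]\label{lem:info}
Any rule that guesses $\tau$ from $y$ and $q+1$ adaptive calls errs with probability at least $1/4$.
\end{lemma}

\begin{proof}
Condition on $y$ and on the rule's own randomness, which are independent of $(\tau,M)$. A call amounts to one product with $M_1$ and one with $M_2$. Let $\mathcal K_b$ be the span of the earlier queries and answers in block $b$. Since $M_b^2=M_b$, this space is invariant under $M_b$, and the action of $M_b$ on it is known. We may therefore assume that each new query in block $b$ is a unit vector orthogonal to $\mathcal K_b$, as this can only add information.

We claim that after $t$ calls, $\mathcal K_b$ has dimension $2t$ and, given $\tau$ and the history, the restrictions of $M_b$ to $\mathcal K_b^\perp$ for $b=1,2$ are independent uniform projections of ranks $r_b-t$. This holds for $t=0$. If it holds for $t$, the answer to the next query $v$ in block $b$ is
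\[
M_bv=\zeta v+\sqrt{\zeta(1-\zeta)}\,v^\perp,\qquad \zeta\sim\text{Beta}\Bigl(\frac{r_b-t}2,\frac{p-r_b-t}2\Bigr).
\]
Here $v^\perp$ is independent of $\zeta$ and uniform among unit vectors orthogonal to $\mathcal K_b$ and $v$. The span of $v$ and $v^\perp$ is invariant, and $M_b$ has rank one on it. The conditional law of $M_b$ is unchanged by orthogonal maps that fix $\mathcal K_b$, $v$, and $v^\perp$ pointwise. Its restriction to the new complement is therefore uniform, which proves the claim for $t+1$.

Only the law of $\zeta$ depends on $\tau$. With $\alpha=p/4-t/2$, its parameters are $\alpha+\Delta/2$ and $\alpha-\Delta/2$, in an order determined by $\tau$. Let $\psi$ be the digamma function. The Kullback--Leibler divergence between the two laws is
\[
\Delta\{\psi(\alpha+\Delta/2)-\psi(\alpha-\Delta/2)\}\le\frac{2\Delta^2}{\alpha-\Delta/2}\le\frac{16\Delta^2}{p},
\]
where we used $\psi'(x)\le2/x$ for $x\ge1$ and $\alpha-\Delta/2\ge p/8$. By the chain rule, the divergence between the two laws of the whole history is at most $32(q+1)\Delta^2/p\le1/2$. Pinsker's inequality bounds their total variation distance by $1/2$, so the error probability is at least $1/4$.
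\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Give the algorithm one additional call at $y$, which reveals $Q_1$ and $Q_2$. It can then compute the two values $\theta^\ast_+$ and $\theta^\ast_-$ that $\theta^\ast$ takes for $\tau=\pm1$. They satisfy
\[
|\theta^\ast_+-\theta^\ast_-|=\frac{2p\Delta}{p^2/4-\Delta^2}\,|Q_2-Q_1|\ge\frac{8\Delta}{p}\,|Q_2-Q_1| .
\]
Given the design, $Q_2-Q_1$ has mean $2r_2-r_1\ge p/8$ and variance $O(p)$. The two values are thus at least $\Delta/2$ apart with probability $1-O(1/p)$.

Guess $\tau$ by choosing the value closer to $\check\theta$. The guess is correct if the values are $\Delta/2$ apart and $|\check\theta-\theta^\ast|<\Delta/4$. By Lemma~\ref{lem:info}, $\Pr(|\check\theta-\theta^\ast|\ge\Delta/4)\ge1/5$ for large $n$. By averaging over designs, some design with both properties of Lemma~\ref{lem:typical} satisfies
\begin{equation}\label{eq:far}
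\Pr(|\check\theta-\theta^\ast|\ge\Delta/4)\ge\tfrac15-\tfrac1{30}=\tfrac16 .
\end{equation}
Fix this design. It has $\|C\|\le4$ and $\mu=0$, so $V\le Kn$ and $\Delta^2\ge V/(Kq)$.

For (i), Markov's inequality gives $\Pr(|\hat\theta-\theta^\ast|\ge\Delta/8)\le64K_1/\Delta^2\le1/24$ when $\Delta$ is large. With \eqref{eq:far}, this yields $\Pr(|\check\theta-\hat\theta|\ge\Delta/8)\ge1/8$.

For (ii), we may assume that $\Var(\check\theta)$ is finite. Consider the normal submodel in which $\beta$ is unrestricted and the variance is an unknown constant on each half. Because $P$ is block diagonal, $(Py,Q_1,Q_2)$ is complete and sufficient in this submodel. The statistic $\theta^\ast$ is a function of it and is unbiased for $\theta$. Both $\check\theta$ and $\hat\theta$ are unbiased, so by completeness each has conditional mean $\theta^\ast$ given $(Py,Q_1,Q_2)$. Hence, by \eqref{eq:far},
\[
\Var(\check\theta)-V=E(\check\theta-\theta^\ast)^2-E(\hat\theta-\theta^\ast)^2\ge\frac{\Delta^2}{96}-K_1\ge\frac{\Delta^2}{200}
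\]
when $\Delta$ is large. Since $\Delta^2\ge V/(Kq)$, both claims hold for a sufficiently small $c_0$.
\end{proof}

\end{document}
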